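\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\1{\mathbf 1}
\def\N{\mathcal N}
\def\Sc{\mathcal S}
\def\D{\mathcal D}
\def\Pc{\mathcal P}
\def\M{\mathcal M}
\def\eps{\varepsilon}
\title{Detecting Weak Patterns in Arbitrary Networks:\\ Minimax Tests in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weak activation spread over a network can be detected only by pooling the right measurements. We show how to pool them efficiently and near-optimally on every undirected network, for patterns with at least $k$ active nodes and boundary weight at most $\phi$ per active node. First, we construct random disjoint blocks, with boundary weight at most $K\phi$ per node, such that each pattern is very likely to be close to a union of blocks. The factor $K$ is logarithmic in the network size, which is best possible, and it is constant for trees and planar networks. Second, we give a polynomial-time test whose risk exceeds the minimax risk by at most $\eps$, when the latter is evaluated with signal strength and pattern size reduced by a factor $1-\eps$ and with $K\phi$ in place of $\phi$. An explicit packing quantity determines the detection threshold. Third, under the planted clique hypothesis, no such test exists for $K=1$, and on directed networks none exists even when $K$ is a small power of the network size.
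\end{abstract}

\section{Introduction}
Suppose that each of $p$ nodes in a network reports one measurement,
$$
y_i=\mu\,\1_{\{i\in S\}}+z_i,\qquad z_i\overset{\rm iid}{\sim}\N(0,1),
$$
and we must decide whether $S$ is empty or is an unknown activation pattern. When $S$ is arbitrary, the limits of detection are classical \cite{Ingster,Baraud,DJ}. A set much smaller than $\sqrt p$ cannot be found unless $\mu$ is large. Real activations tend to follow the network, however, and few links join active nodes to inactive ones. Singh, Nowak and Calderbank \cite{SNC} showed that this helps a great deal when the network is a tree with the sensors at its leaves. Their Haar transform pools measurements over subtrees and detects signals that are polynomially small in $p$. This raises two questions. What is the weakest signal that can be detected on a \emph{given} network? Can it be detected efficiently?

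Limits are known for paths, lattice clusters and several combinatorial families \cite{ACHZ,ACD,ABDL}, and for connected subgraphs with prescribed internal conductance in lattices \cite{QS}. Some families of subgraphs have a gap between statistical and computational limits \cite{MW,BBH,CPR}. For general graphs, the closest work is by Sharpnack, Krishnamurthy and Singh. They introduced spanning tree wavelets \cite{SKS} and the Lov\'asz extended scan statistic \cite{LESS} for patterns with small boundary; see \cite{SRS} for a spectral alternative. The guarantee of \cite{LESS} requires $\mu^2|S|\gg r\log p$, where $r$ bounds the total effective resistance of the boundary. The accompanying lower bound sees only the size and maximum degree of the graph, and it uses scattered single nodes as the pattern. The bounds nearly match on some graphs, including edge-transitive ones. They do not determine the threshold on a general graph, nor for large patterns with short boundaries, where structure helps most. As far as we know, no efficient test has been shown to be near-optimal on every graph.

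In this paper we give such a test. Write $R^*(\mu,k,\phi)$ for the minimax risk over patterns with at least $k$ nodes and boundary weight at most $\phi$ per node. For each fixed $\eps>0$, the test runs in polynomial time on every undirected network and has
\begin{equation}\label{eq:main}
\text{risk}\ \le\ R^*\big((1-\eps)\mu,\ (1-\eps)k,\ K\phi\big)+\eps .
\end{equation}
Here $K$ is logarithmic in the size of the network, and constant if the network is planar or excludes a fixed minor. No logarithmic factor, or even fixed constant factor, is lost in the signal strength. The price of efficiency lies in the boundary parameter.

The paper makes three contributions. The first is structural: on every undirected network, patterns with small boundary are approximately unions of disjoint blocks that have small boundary themselves. The blocks play the role of the subtrees in \cite{SNC}. The second is the test \eqref{eq:main}, together with a formula for the detection threshold. The same blocks supply both the test and the hardest patterns, which is why the upper and lower bounds agree. The third shows that the two qualifications above are needed. Under the planted clique hypothesis, \eqref{eq:main} is impossible with $K=1$. On directed networks, which are allowed in \cite{LESS}, it is impossible even with $K=p^{1/50}$.

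Section~\ref{sec:blocks} constructs the blocks, and Section~\ref{sec:detect} gives the tests and the threshold. Section~\ref{sec:hard} treats computational limits. Section~\ref{sec:ex} works out trees and grids. All proofs are in the Appendix.

\section{Block Structure in Networks}\label{sec:blocks}

\subsection{Patterns with Small Boundary}
The network is a known connected undirected graph $G=(U,E)$ with $N$ vertices and weights $w_e>0$. Measurements are taken on $V\subseteq U$, with $|V|=p\ge2$. The other vertices, if any, are latent, like the internal vertices of the tree in \cite{SNC}. For $X\subseteq U$, let $\delta X$ be the set of edges of $G$ leaving $X$. The boundary of $S\subseteq V$ is
$$
\partial S=\min\{w(\delta X):\ X\subseteq U,\ X\cap V=S\}.
$$
This is the ordinary cut weight when $V=U$. Note that $\partial(S\cup S')\le\partial S+\partial S'$ and $\partial V=0$. For $0<k\le p$ and $\phi>0$, the class of patterns is
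$$
\Sc(k,\phi)=\{S\subseteq V:\ |S|\ge k,\ \partial S\le\phi|S|\}.
$$
Patterns need not be connected or have any particular shape. Every set with at least $k$ nodes and boundary at most $\rho$ belongs to $\Sc(k,\rho/k)$. A \emph{$\phi$-packing} is a family of disjoint nonempty sets $D\subseteq V$, called blocks, each with $\partial D\le\phi|D|$.

\subsection{Random Decompositions}
Let $\kappa\ge1$. We call $G$ \emph{$\kappa$-decomposable} if, for any positive edge lengths $\ell$ and any $\Delta>0$, we can sample in polynomial time a partition of $U$ such that
\begin{itemize}
\item any two vertices in one cell are at shortest-path distance at most $\Delta$ in $G$, and
\item each edge $e$ joins different cells with probability at most $\kappa\ell_e/\Delta$.
\end{itemize}
Every graph is $O(\log N)$-decomposable \cite{Bartal}. Graphs excluding a fixed minor, including trees and planar graphs, are $O(1)$-decomposable \cite{KPR,FT}. Below, $G$ is $\kappa$-decomposable with $\kappa=O(\log N)$.

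We also use the exponential weights algorithm, Hedge \cite{FS}. Before seeing the gain vector $\gamma_t\in[0,M]^n$ of round $t$, it selects the distribution $q_t\propto\exp(\zeta\sum_{s<t}\gamma_s)$. For $\zeta=M^{-1}\sqrt{8\log n/T}$ and every sequence of gains \cite[Theorem~2.2]{CBL},
\begin{equation}\label{eq:hedge}
\max_i\frac1T\sum_{t\le T}\gamma_t(i)\le\frac1T\sum_{t\le T}\langle q_t,\gamma_t\rangle+M\sqrt{\frac{\log n}{T}} .
\end{equation}
Running times count real arithmetic operations, evaluations of elementary functions and of the Gaussian tail $\bar\Phi$, and draws of uniform or Gaussian variables.

\subsection{Blocks for All Patterns}
\begin{thm}\label{thm:blocks}
Let $\phi>0$, $0<\eta\le1/2$ and $K=2178\,\kappa/\eta^5$. The algorithm of Figure~\ref{fig:alg} runs in time polynomial in $N$ and $1/\eta$ and outputs a random $K\phi$-packing $\D$. For every nonempty $S\subseteq V$ with $\partial S\le\phi|S|$, with probability at least $1-\eta$, the blocks in
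$$
I(S)=\{D\in\D:\ |D\cap S|\ge(1-\eta)|D|\}
$$
contain at least $(1-\eta)|S|$ nodes of $S$.
\end{thm}

\begin{figure}[ht]
\begin{center}\framebox{\begin{minipage}{.9\textwidth}
\emph{Initialize:} $\theta=\eta^3/33$, $\lambda=\theta^2/\kappa$, $K=2\eta/\lambda$. Give each $e\in E$ the capacity
$$c_e=\min\{\max\{w_e/\phi,\ 1/|E|\},\ 2Kp\}.$$
Add a vertex $o$, joined to each $i\in V$ by an edge of capacity $1$. Call the new graph $G^+$ and its edge set $E^+$. Start Hedge on $E^+$.

\smallskip
\textbf{for} $t=1,\dots,T$
\begin{enumerate}
\item Set $\ell_e=q_t(e)/c_e$. Let $h(u)$ be the distance from $u$ to $o$ in $G^+$.
\item Draw $\tau$ uniformly from $[0,1)$ and put $r_j=2^{j+\tau}$. Slice $U$ into the levels $\{u:r_j\le h(u)<2r_j\}$, $j\in\mathbb Z$.
\item Intersect each nonempty level $j$ with an independent decomposition of $(G,\ell)$ at scale $\Delta=\theta r_j$. Call the resulting partition $\Pc_t$.
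\item For each $P\in\Pc_t$ with $D=P\cap V\neq\emptyset$, send $1/|D|$ units of flow between each ordered pair in $D$, and $\lambda\,c(\delta P)/|D|$ units from each $i\in D$ to $o$. Use shortest paths in $G^+$. Let $f_t(e)$ be the total flow through $e$.
\item Give Hedge the gains $\gamma_t(e)=f_t(e)/c_e$.
\end{enumerate}
\emph{Output:} for a uniformly random $t$, the nonempty sets $P\cap V$ with $P\in\Pc_t$ and $c(\delta P)\le K|P\cap V|$.
\end{minipage}}\end{center}
\caption{Construction of the blocks. The number of rounds $T$ is fixed in the proof.}\label{fig:alg}
\end{figure}

The two flows in step 4 have different jobs. The first certifies that patterns rarely split blocks. The second certifies that the blocks a pattern occupies have small boundary, which is what makes a matching lower bound possible.

The use of exponential weights to turn metric decompositions into a guarantee for all cuts is due to R\"acke \cite{Racke}. Decomposing at a scale proportional to the distance from a fixed set is a device from 0-extension and Lipschitz extension \cite{CKR,LN}. Approximating all cuts by one tree would not give a constant $K$, since that loses a logarithmic factor even on the planar grid (see \cite{ADK}). On general graphs the logarithm cannot be avoided.

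\begin{prop}\label{prop:cube}
On the hypercube with $p=2^d$ nodes and unit weights, any random $K$-packing with the property in Theorem~\ref{thm:blocks} for $\phi=1$ and $\eta\le1/20$ has $K\ge\frac12\log_2p$.
\end{prop}

\section{Detecting Activations}\label{sec:detect}
The risk of a possibly randomized test $\psi\in\{0,1\}$ is
$$
R(\psi;\mu,k,\phi)=\Pr_0(\psi=1)+\max_{S\in\Sc(k,\phi)}\Pr_S(\psi=0).
$$
Let $R^*(\mu,k,\phi)$ be its infimum over all tests, with no limit on computation. The detection threshold is $\mu^*(k,\phi)=\inf\{\mu:R^*(\mu,k,\phi)\le1/2\}$. Our tests use the data only through the block sums
$$
g_D=|D|^{-1/2}\sum_{i\in D}y_i,\qquad D\in\D .
$$
They are nondecreasing in each $y_i$. Their guarantees therefore persist if the mean is at least $\mu$ on $S$ and nonnegative elsewhere.

\subsection{Attaining the Minimax Risk}
\begin{thm}\label{thm:main}
Let $0<\eps\le1/2$ and $K=C\kappa/\eps^5$, where $C$ is an absolute constant. There is a randomized test $\psi$ which, given $G,\mu,k,\phi$, runs in time ${\rm poly}(N)\,p^{O(\eps^{-1}\log(1/\eps))}$ and satisfies
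$$
R(\psi;\mu,k,\phi)\le R^*\big((1-\eps)\mu,\ (1-\eps)k,\ K\phi\big)+\eps .
$$
\end{thm}

The test is a likelihood ratio test for a prior on unions of blocks. There are exponentially many unions, but after rounding they fall into polynomially many symmetry classes. A nearly least favorable prior on these classes can be computed.

\subsection{Threshold of Detectability}
For a packing $\D$ with at least $k$ nodes in total, define
\begin{equation}\label{eq:Q}
Q_\D(\mu,k)=\min\Big\{\sum_{D\in\D}a_D^2\big(e^{\mu^2|D|}-1\big):\ a\in[0,1]^\D,\ \sum_{D\in\D}a_D\min(|D|,k)\ge k\Big\}.
\end{equation}
This increases continuously from $0$ to $\infty$ with $\mu$. Let $\nu_\D(k)$ be the value of $\mu$ at which it equals $1$, and put $\nu_\D(k)=0$ if $\D$ has fewer than $k$ nodes. For example, $n$ blocks of size $s$, with $s\le k\le ns$, give
\begin{equation}\label{eq:equal}
\nu_\D(k)^2=\frac1s\log\Big(1+\frac{ns^2}{k^2}\Big).
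\end{equation}
Let $\nu(k,\phi)$ be the maximum of $\nu_\D(k)$ over all $\phi$-packings. It depends only on the sizes of disjoint sets with small boundary.

A simple test goes with this quantity. Draw $\D$ from Theorem~\ref{thm:blocks} with $\eta=1/16$, and accept the null hypothesis if $\D$ has fewer than $k/2$ nodes. Otherwise let $\mu_0=\nu_\D(k/2)$ and let $a$ attain $Q_\D(\mu_0,k/2)$. Both can be found by bisection, since the minimizer has the water-filling form. Put $t_D=\mu_0^2|D|$, $v_D=e^{t_D}-1$, and
\begin{equation}\label{eq:test}
\xi_D=\begin{cases}\sqrt{t_D}\;g_D,& t_D\le1,\\
16\,v_D\big(\1_{\{g_D>8\sqrt{t_D}\}}-\bar\Phi(8\sqrt{t_D})\big),& t_D>1.\end{cases}
\qquad\text{Reject if }\sum_{D}a_D\xi_D>4 .
\end{equation}
Small blocks are thus pooled linearly, and large blocks are thresholded and counted.

\begin{thm}\label{thm:formula}
With $K=C\kappa$ for an absolute constant $C$, every network satisfies
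$$
\tfrac1{16}\,\nu(2k,\phi)\ \le\ \mu^*(k,\phi)\ \le\ 18\,\nu(k/2,K\phi).
$$
For all $\mu\ge18\,\nu(k/2,K\phi)$, the test \eqref{eq:test} has false alarm probability at most $1/16$ and miss probability at most $1/8$.
\end{thm}

This test does not need to know $\mu$. Knowledge of $(k,\phi)$ can be removed cheaply. Mixing $y$ orthogonally with $r-1$ fresh noise vectors gives $r$ independent observations of strength $\mu/\sqrt r$, and a majority vote has error at most $e^{-r/4}$. So $L$ parameter pairs can be tested together, with risk $\delta$, at the cost of a factor $O(\sqrt{\log(L/\delta)})$ in $\mu$. For a dyadic grid, fixed $\delta$ and polynomially bounded weight ratios, this factor is $O(\sqrt{\log\log N})$.

For most parameters the slack in $\phi$ costs little, whatever the network.

\begin{cor}\label{cor:most}
Fix $\phi_0>0$ and $0<\delta<1$, and let $L=\lfloor\log_2p\rfloor$. For all but a fraction $\delta$ of the pairs $(k,\phi)=(2^i,2^j\phi_0)$ with $1\le i,j\le L$, the test \eqref{eq:test} has risk at most $1/4$ whenever $\mu\ge K^{C'/\delta}\mu^*(k,\phi)$. Here $K$ is as in Theorem~\ref{thm:formula} and $C'$ is an absolute constant.
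\end{cor}

For fixed $\delta$, this is within a constant factor of the exact threshold on planar networks, and within a polylogarithmic factor on all networks.

\section{Computational Limits}\label{sec:hard}
We assume the following form of the \emph{planted clique hypothesis}, in the model of computation above. Consider distinguishing $G(n,1/2)$ from $G(n,1/2)$ with a clique planted on $\lceil n^{0.45}\rceil$ random vertices. For every randomized polynomial-time algorithm, the sum of the two error probabilities tends to $1$.

In a directed network, $\partial S$ is the weight of the arcs leaving $S$, as in \cite{LESS}.

\begin{thm}\label{thm:hard}
In each of the two cases
\begin{itemize}
\item[(a)] directed networks, with $K=p^{1/50}$,
\item[(b)] undirected networks, with $K=1$,
\end{itemize}
there is an explicit sequence of fully observed networks, with parameters $(k,\phi)$, such that
$$
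R^*(p^{-1/50},\,k/2,\,K\phi)\to0 .
$$
Under the planted clique hypothesis, every polynomial-time test on these networks has $R(\psi;\mu,k,\phi)\ge1-o(1)$ at $\mu=1/(8\sqrt{\log p})$.
\end{thm}

Thus the analogue of Theorem~\ref{thm:main} fails in both cases, by a polynomial factor in $\mu$. The reduction uses the Gaussianization of Ma and Wu \cite{MW} and the embedding idea of Brennan, Bresler and Huleihel \cite{BBH}. We do not know whether an efficient test can achieve a constant $K$ on all undirected graphs. Proposition~\ref{prop:cube} shows only that a construction as in Theorem~\ref{thm:blocks} cannot.

\section{Examples}\label{sec:ex}
\begin{cor}\label{cor:ex}
Let $G$ have unit weights. Take either a complete tree of fixed degree, observed at its leaves, with $d=1$, or the $\sqrt p\times\sqrt p$ grid, with $d=2$. For a large enough constant $C_0$, uniformly over $\phi\le1$ and $C_0\phi^{-d}\le k\le p/C_0$,
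$$
\mu^*(k,\phi)^2\ \asymp\ \phi^d\log\Big(1+\frac{p}{\phi^dk^2}\Big).
$$
The test \eqref{eq:test} attains this order.
\end{cor}

Up to logarithmic factors, the latent Ising patterns of \cite{SNC} have $k=p^{1-\alpha}$ and $\phi=p^{\alpha-\beta}$, where $0<\alpha<\beta<1$. For these values the threshold has order $p^{-(\beta-\alpha)/2}\sqrt{\log p}$ when $\alpha+\beta>1$. This is the rate stated in \cite{SNC}, so that rate is minimax for the class $\Sc(k,\phi)$. When $\alpha+\beta\le1$, the threshold drops to $p^{\alpha-1/2}$.

On the grid, for patterns of size about $k$, the guarantee of \cite{LESS} requires $\mu^2\gg\phi\log p$. Corollary~\ref{cor:ex} shows that $\mu^2\ge C\phi^2\log p$ suffices. This is a polynomial improvement when $\phi$ is polynomially small.

\section*{Appendix}

\subsection*{Proof of Theorem~\ref{thm:blocks}}
The constant in Figure~\ref{fig:alg} is $K=2\eta\kappa/\theta^2=2178\,\kappa/\eta^5$. If $D=P\cap V$ is output, then $c(\delta P)\le K|D|<2Kp$. So no edge of $\delta P$ had its capacity capped, and $\partial D\le w(\delta P)\le\phi\,c(\delta P)\le K\phi|D|$. The output is therefore a $K\phi$-packing.

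\emph{One round.} Condition on the earlier rounds. The lengths are positive and satisfy $\sum_{e\in E^+}c_e\ell_e=1$. We claim that
\begin{equation}\label{eq:round}
\E\langle q_t,\gamma_t\rangle=\E\sum_{e\in E^+}\ell_ef_t(e)\le21\theta .
\end{equation}
The sum equals the total over all flows in step 4 of amount times distance.

A cell in level $j$ has diameter at most $\theta r_j$ in $G$, hence also in $G^+$. The flows within its set $D$ contribute at most $|D|\theta r_j\le\theta\sum_{i\in D}h(i)$. Since $h(i)\le\ell_{io}$, the flows within cells contribute at most $\theta\sum_{i\in V}\ell_{io}$ in total.

The flows from a cell $P$ to $o$ contribute $\lambda c(\delta P)$ times the mean of $h$ over $D$. That mean is at most $2h(u)$ for every $u\in P$. So these flows contribute at most
\begin{equation}\label{eq:cutcost}
2\lambda\sum_{e=uv\in E}c_e\,\big(h(u)+h(v)\big)\,\1_{\{e\text{ joins different cells}\}} .
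\end{equation}
Fix $e=uv$ with $h(u)\le h(v)$, so that $h(v)-h(u)\le\ell_e$. If $h(v)>2h(u)$, then $h(u)+h(v)\le3\ell_e$. Otherwise $h(u)+h(v)\le3h(u)$. In that case the endpoints lie in different levels with probability at most $\log_2(h(v)/h(u))\le1.5\,\ell_e/h(u)$. If they lie in the same level $j$, step 3 separates them with probability at most $\kappa\ell_e/(\theta r_j)\le2\kappa\ell_e/(\theta h(u))$. In both cases
$$
\E\big[(h(u)+h(v))\1_{\{e\text{ joins different cells}\}}\big]\le(4.5+6\kappa/\theta)\,\ell_e\le10.5\,\kappa\ell_e/\theta .
$$
As $\lambda=\theta^2/\kappa$, the mean of \eqref{eq:cutcost} is at most $21\theta\sum_{e\in E}c_e\ell_e$. Adding the two contributions proves \eqref{eq:round}.

\emph{All rounds.} The total amount sent in a round is at most $p+2c(E)$, and every capacity is at least $1/|E|$. So all gains are at most $M=|E|(p+2c(E))$, which is polynomial in $N$ and $1/\eta$. Take $T=\lceil M^2\theta^{-2}\log|E^+|\rceil$. By \eqref{eq:hedge} and \eqref{eq:round}, the flow $f$ of the randomly chosen round satisfies
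\begin{equation}\label{eq:load}
\E f(e)\le22\,\theta\,c_e\qquad\text{for every }e\in E^+ .
\end{equation}

\emph{A fixed pattern.} Let $X\subseteq U$ attain $\partial S$. The edges of $G^+$ leaving $X$ have total capacity at most $(\partial S/\phi+1)+|S|\le3|S|$. For $i\in S$, let $P_i$ be its cell in the chosen round and put $D_i=P_i\cap V$. The total amount of flow with exactly one endpoint in $X$ is $\sum_{i\in S}Z_i$, where
$$
Z_i=\lambda\,\frac{c(\delta P_i)}{|D_i|}+2\,\frac{|D_i\setminus S|}{|D_i|}.
$$
All of this flow uses an edge leaving $X$, so \eqref{eq:load} gives $\E\sum_{i\in S}Z_i\le66\theta|S|=2\eta^3|S|$. The expected number of $i\in S$ with $Z_i>2\eta$ is thus at most $\eta^2|S|$. With probability at least $1-\eta$, there are at most $\eta|S|$ of them. Every other $i\in S$ has $c(\delta P_i)\le K|D_i|$ and $|D_i\setminus S|\le\eta|D_i|$, which means $D_i\in I(S)$.\qed

\subsection*{Proof of Proposition~\ref{prop:cube}}
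Each of the $2d$ half-cubes has $\partial S=|S|$. Choose a node $x$ and a coordinate $j$ uniformly. With probability at least $1-2\eta$, the node $x$ lies in a block in which a fraction at least $1-\eta$ of the nodes agree with $x$ in coordinate $j$. Hence some realization contains a block $D$ on which at least $(1-2\eta)d$ coordinates are constant up to a fraction $\eta$ of exceptions. Let $H$ be the binary entropy. Subadditivity of entropy gives $\log_2|D|\le(2\eta+H(\eta))d\le d/2$. The edge-isoperimetric inequality \cite{Harper} then gives $\partial D\ge|D|(d-\log_2|D|)\ge|D|d/2$.\qed

\subsection*{Proof of Theorem~\ref{thm:main}}
Put $\eta=\eps/3$ and draw $\D$ from Theorem~\ref{thm:blocks}. Write $k'=(1-\eps)k$, $\mu'=(1-\eps)\mu$ and $R'=R^*(\mu',k',K\phi)$. We condition on $\D$ until the last paragraph.

\emph{Profiles.} Let $s_j=(1+\eta)^j$. Put $D$ in class $j$ if $s_j\le|D|<s_{j+1}$. There are $J=1+\lfloor\log_{1+\eta}p\rfloor$ classes, and class $j$ has $n_j\ge0$ blocks. The \emph{profile} $m$ of a subfamily lists how many blocks it has in each class, and its \emph{mass} is $\sum_jm_js_j$. Let $u_j=\lceil\eta k/(Js_j)\rceil$. Let $\M$ be the set of profiles such that
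$$
u_j\text{ divides }m_j\text{ for all }j,\qquad \sum_jm_js_j\ge k',\qquad \sum_jm_j/u_j\le J/\eta+1 .
$$
Then $|\M|\le\binom{J+\lfloor J/\eta\rfloor+1}{J}\le(e(2+1/\eta))^J=p^{O(\eps^{-1}\log(1/\eps))}$. If $\M$ is empty, set $\psi=0$.

Every subfamily $I$ with at least $(1-\eta)k$ nodes contains a subfamily with profile in $\M$. Indeed, the mass of $I$ is at least $(1-2\eta)k$. Rounding each $m_j$ down to a multiple of $u_j$ removes mass at most $(u_j-1)s_j\le\eta k/J$ per class, so mass at least $k'$ remains. Now remove groups of $u_j$ blocks for as long as the mass stays at least $k'$. Each group has mass at least $\eta k/J$, so at most $J/\eta+1$ groups remain.

\emph{Bayes tests.} Let $b_j=(1-\eta)\mu\sqrt{s_j}$. For $m\in\M$, let $P_m$ be the following law of $(g_D)$. Choose $m_j$ blocks uniformly from each class $j$, give them mean $b_j$, give all other blocks mean $0$, and add standard Gaussian noise. Its likelihood ratio against the null law $P_0$ is
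$$
L_m=\prod_j\binom{n_j}{m_j}^{-1}\mathrm e_{m_j}\Big(e^{b_jg_D-b_j^2/2}:\ D\text{ in class }j\Big).
$$
Here $\mathrm e_r$ is the elementary symmetric polynomial of degree $r$, which can be evaluated in polynomial time. For a distribution $q$ on $\M$, the test $\psi_q=\1_{\{\sum_mq_mL_m\ge1\}}$ minimizes the Bayes risk. It is nondecreasing in each $g_D$ and symmetric within each class. We claim that
\begin{equation}\label{eq:bayes}
P_0(\psi_q=1)+\sum_mq_mP_m(\psi_q=0)\le R' .
\end{equation}
To see this, we simulate network data from block data. For $D$ in class $j$, put $\alpha_D=\mu'\sqrt{|D|}/b_j$. This is at most $1$ because $(1-3\eta)\sqrt{1+\eta}\le1-\eta$. Replace $g_D$ by $g'_D=\alpha_Dg_D+\sqrt{1-\alpha_D^2}\,z_D$, with fresh standard Gaussians $z_D$. Form $y$ by adding to $\sum_Dg'_D\1_D/\sqrt{|D|}$ a standard Gaussian vector in the orthogonal complement of the vectors $\1_D$.

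Under $P_0$, the vector $y$ is pure noise. Under $P_m$, given the chosen blocks, $y\sim\N(\mu'\1_S,I)$, where $S$ is their union. This union lies in $\Sc(k',K\phi)$ by subadditivity of $\partial$. So every test for the network problem gives a test for the block problem whose Bayes risk is no larger than its worst-case risk. This proves \eqref{eq:bayes}.

\emph{The prior.} Run Hedge on $\M$ for $T=1+\lceil4\eta^{-2}\log|\M|\rceil$ rounds. In round $t$, draw fresh samples $g^0\sim P_0$ and $g^m\sim P_m$, and use the gains
$$
\gamma_t(m)=\psi_{q_t}(g^0)+1-\psi_{q_t}(g^m)\in[0,2].
$$
Given the past, $\gamma_t(m)$ has mean $P_0(\psi_{q_t}=1)+P_m(\psi_{q_t}=0)$. Let $\psi=\psi_{q_t}$ for a uniformly random $t$. Taking expectations in \eqref{eq:hedge} and using \eqref{eq:bayes}, we get
\begin{equation}\label{eq:profile}
P_0(\psi=1)+P_m(\psi=0)\le R'+\eta\qquad\text{for every }m\in\M ,
\end{equation}
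where the probabilities include the randomness of the algorithm. The running time is polynomial in $N$, $1/\eps$ and $|\M|$.

\emph{The risk.} Fix $S\in\Sc(k,\phi)$. With probability at least $1-\eta$ over $\D$, the family $I(S)$ has at least $(1-\eta)k$ nodes. It then contains a subfamily with profile $m\in\M$. Under $\Pr_S$, the $g_D$ are independent with unit variance and nonnegative means. Each block of this subfamily in class $j$ has mean at least $(1-\eta)\mu\sqrt{|D|}\ge b_j$. By monotonicity and symmetry, $\Pr_S(\psi=0\mid\D)\le P_m(\psi=0)$. Apply \eqref{eq:profile} on this event, and bound the sum of errors by $2$ off it. This gives $\Pr_0(\psi=1)+\Pr_S(\psi=0)\le R'+3\eta=R'+\eps$.\qed

\subsection*{Proof of Theorem~\ref{thm:formula}}
\emph{Lower bound.} We use the standard second moment bound \cite{Ingster,ACHZ,ABDL}. If $S,S'$ are independent draws from a prior on the class, then
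$$
R^*\ge1-\tfrac12\big(\E e^{\mu^2|S\cap S'|}-1\big)^{1/2}.
$$
Take a $\phi$-packing with $\nu=\nu_\D(2k)>0$ and a minimizer $a$ of $Q_\D(\nu,2k)$. Select each block $D$ independently with probability $a_D$, and let $S$ be the union. For $\mu\le\nu/16$, convexity gives $e^{\mu^2|D|}-1\le(e^{\nu^2|D|}-1)/256$. Hence
$$
\E e^{\mu^2|S\cap S'|}=\prod_D\big(1+a_D^2(e^{\mu^2|D|}-1)\big)\le e^{1/256}.
$$
Let $Y$ be the sum of $\min(|D|,2k)$ over the selected blocks. Then $\E Y\ge2k$ and $\E Y^2\le(\E Y)^2+2k\,\E Y\le2(\E Y)^2$. The Paley--Zygmund inequality gives $\Pr(Y\ge k)\ge1/8$. On this event $S\in\Sc(k,\phi)$. Conditioning both $S$ and $S'$ on it multiplies the mean of the nonnegative variable $e^{\mu^2|S\cap S'|}-1$ by at most $64$. Since $64(e^{1/256}-1)<1$, we obtain $R^*>1/2$.

\emph{Upper bound.} Condition on $\D$, and suppose it has at least $k/2$ nodes. Then $\mu_0\le\nu(k/2,K\phi)$ and $\sum_Da_D^2v_D=1$. We first check that
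\begin{itemize}
\item if $g_D\sim\N(0,1)$, then $\xi_D$ has mean $0$ and variance at most $v_D$;
\item if $g_D\sim\N(16\sqrt{t_D},1)$, then $\xi_D$ has mean at least $8v_D$ and variance at most $v_D$.
\end{itemize}
For $t_D\le1$, both statements follow from $t_D\le v_D\le2t_D$. For $t_D>1$, put $\pi=\bar\Phi(8\sqrt{t_D})\le e^{-32t_D}$. Both variances equal $256v_D^2\pi(1-\pi)\le v_D$, and the second mean is $16v_D(1-2\pi)\ge8v_D$.

By Chebyshev's inequality, the false alarm probability is at most $1/16$. Now fix $S\in\Sc(k,\phi)$. With probability at least $15/16$, the family $I=I(S)$ has at least $k/2$ nodes. Its indicator is then feasible in the convex program $Q_\D(\mu_0,k/2)$. The first-order optimality condition at $a$ gives
$$
\sum_{D\in I}a_Dv_D\ge\sum_Da_D^2v_D=1 .
$$
For $D\in I$, the mean of $g_D$ is at least $\frac{15}{16}\mu\sqrt{|D|}\ge16\sqrt{t_D}$. The statistic is monotone, so we may lower these means to $16\sqrt{t_D}$ and all others to $0$. It then has mean at least $8$ and variance at most $1$, so it is at most $4$ with probability at most $1/16$. The miss probability is at most $1/16+1/16$.\qed

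\subsection*{Proof of Corollary~\ref{cor:most}}
By Theorem~\ref{thm:formula}, the test succeeds once $\mu\ge288\,\mu^*(k/4,K\phi)$. Let $F(i,j)=\log_2\mu^*(2^i,2^j\phi_0)$, which is nonincreasing in $i$ and nondecreasing in $j$. The single alternative $S=V$ shows $\mu^*\ge p^{-1/2}$, and the test based on $\max_iy_i$ shows $\mu^*=O(\sqrt{\log p})$. So the values of $F$ lie in an interval of length $O(L)$. With $r=\lceil\log_2K\rceil$, telescoping in each variable gives
$$
\sum_{1\le i,j\le L}\big(F(i-2,j+r)-F(i,j)\big)\le(r+2)L\cdot O(L).
$$
The terms are nonnegative, so all but a fraction $\delta$ of them are $O(r/\delta)$.\qed

\subsection*{Proof of Theorem~\ref{thm:hard}}
Let $m=3n$, $a=\lceil n^{0.45}\rceil$, $k=a+\binom a2$ and $\omega=a/k\le2n^{-0.45}$. The nodes are $m$ \emph{points}, the $\binom m2$ \emph{pairs} of points, and one further node $o$. Thus $p\asymp n^2$ and $p\le9n^2$. For a set $A$ of $a$ points, let $S_A$ consist of $A$ and all pairs inside $A$, so that $|S_A|=k$. Throughout, $n$ is large.

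\emph{The networks.} In case (a), each point has an arc of weight $1$ to $o$. Each pair has arcs of weight $p^2$ to its two points, and $o$ has an arc of weight $p^2$ to every other node. Take $\phi=\omega$. Then $\partial S_A=a=\phi k$. No arc of weight $p^2$ leaves a set $S\in\Sc(k/2,K\phi)$. So either $S=V$, or $S$ consists of a point set $B$ with $|B|\le K\omega|S|$ and some pairs inside $B$.

In case (b), each pair is joined to its two points with weight $1$ and to $o$ with weight $m-3$. Take $\phi=m-5+4\omega$. Every node except $o$ has weighted degree $m-1$. If $o\notin S$, then $\partial S=(m-1)|S|-2\iota(S)$, where $\iota(S)$ counts point--pair incidences inside $S$. Hence $\partial S\le\phi|S|$ exactly when $\iota(S)\ge2(1-\omega)|S|$, and $S_A$ satisfies this. Let $B$ be the point set of $S$, and let $x$ be the number of pairs in $S$ not inside $B$. Then $\iota(S)\le2|S|-2|B|-x$, so $\partial S\le\phi|S|$ forces $2|B|+x\le2\omega|S|$. If instead $o\in S$, then $\partial S\ge(m-3)\big(\binom m2-|S|\big)$, and $\partial S\le\phi|S|$ forces $|S|\ge\frac12\binom m2$.

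In both cases $S_A\in\Sc(k,\phi)$. Moreover, every $S\in\Sc(k/2,K\phi)$ with $|S|<n^{1.06}$ contains at least $|S|/2$ pairs inside a point set $B$ with $|B|\le2n^{-0.4}|S|$.

\emph{An inefficient test.} Let $\mu=p^{-1/50}\ge n^{-0.05}$. For a point set $B$ with $|B|\ge2$, let $Z_B$ be the sum of the measurements on pairs inside $B$, normalized to unit variance. Reject if $p^{-1/2}\sum_iy_i>n^{0.005}$, or if $Z_B>2\sqrt{|B|\log m}$ for some $B$. The false alarm probability is at most $o(1)+\sum_{b\ge2}m^be^{-2b\log m}=o(1)$. If $|S|\ge n^{1.06}$, the first statistic has mean at least $n^{0.01}/3$. Otherwise, for the set $B$ above,
$$
\frac{\E Z_B}{\sqrt{|B|\log m}}\ge\frac{\mu|S|}{2|B|^{3/2}\sqrt{\log m}}\ge\frac{\mu\,n^{0.6}}{6\sqrt{|S|\log m}}\ge\frac{n^{0.02}}{6\sqrt{\log m}}\to\infty .
$$
So the risk tends to $0$.

\emph{The reduction.} Given a graph $\Gamma$ on $n$ vertices, we assign a bit to every node. Give the points and $o$ independent fair bits, and let $W$ be the set of points with bit $1$. With probability $1-o(1)$, $|W|\ge n$. Embed $\Gamma$ in $W$ by a uniformly random injection. Give the embedded pairs their adjacency bits, and give all other pairs fair bits.

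If $\Gamma\sim G(n,1/2)$, all bits are independent and fair, up to $o(1)$ in total variation. If $\Gamma$ has a planted clique, compare our bits with the ideal law in which $A$ is uniform, the bits on $S_A$ equal $1$, and the others are fair. Given $|W|\ge n$ and its value, the two laws agree. The laws of $|W|$ are ${\rm Bin}(m,1/2)$ and $a+{\rm Bin}(m-a,1/2)$, at total variation distance $O(a/\sqrt m)=o(1)$.

Now let $\mu=1/(8\sqrt{\log p})$, and let $\varphi$ be the standard Gaussian density. Let $f_1$ be the density of $z\sim\N(\mu,1)$ conditioned on $e^{\mu z-\mu^2/2}\le3/2$. The excluded event has probability at most $\bar\Phi(3\sqrt{\log p})\le p^{-4}$. Hence $f_1\le2\varphi$, and $f_0=2\varphi-f_1$ is also a density. Both can be sampled by rejection from $\varphi$, with acceptance probability $1/2$ per trial.

Replace each bit $b$ by a sample from $f_b$. A fair bit becomes exactly $\N(0,1)$. A bit fixed at $1$ becomes $\N(\mu,1)$, up to $p^{-4}$ in total variation. So the two planted clique laws are mapped to within $o(1)$ of $\Pr_0$ and of a mixture of the laws $\Pr_{S_A}$. A polynomial-time test with risk $R$ therefore solves planted clique with total error at most $R+o(1)$.\qed

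\subsection*{Proof of Corollary~\ref{cor:ex}}
Both graphs are planar, so $K=O(1)$ in Theorem~\ref{thm:formula}.

For the lower bound, use the smallest subtrees with at least $1/\phi$ leaves, or squares of side $\lceil4/\phi\rceil$. They form a $\phi$-packing of at least $p/(4s)$ blocks of equal size $s\asymp\phi^{-d}$. Apply \eqref{eq:equal} with $2k$ in place of $k$.

For the upper bound, every nonempty $D$ with $|D|\le p/2$ has $\partial D\ge1$ in the tree and $\partial D\ge\sqrt{|D|}$ in the grid \cite{BL}. So all blocks of a $K\phi$-packing have size at least $s_0=c\phi^{-d}$, for a constant $c>0$. The function $(e^{\mu^2s}-1)/s$ increases with $s$, and $\sum_D|D|\le p$. By Cauchy--Schwarz, every feasible $a$ in $Q_\D(\mu,k/2)$ satisfies
$$
\sum_Da_D^2\big(e^{\mu^2|D|}-1\big)\ge\frac{e^{\mu^2s_0}-1}{s_0}\sum_Da_D^2|D|\ge\frac{e^{\mu^2s_0}-1}{s_0}\cdot\frac{k^2}{4p}.
$$
Hence $\nu(k/2,K\phi)^2\le s_0^{-1}\log(1+4ps_0/k^2)$.\qed

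\end{document}
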